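# Singular and Drift Control with Arbitrarily Many Factors in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional diffusion that is steered by a bounded drift and by a two-sided singular control. Its convex costs depend on an exogenous Markov process of arbitrary dimension. We give a randomized algorithm that computes the optimal discounted cost to within $\epsilon$ and runs an $\epsilon$-optimal control, using a number of operations polynomial in $1/\epsilon$ and in the dimension. The algorithm needs only a simulator of the exogenous process and evaluations of the data. It approximates the marginal value, which solves a double obstacle problem with a nonlinear transport term, by a hierarchy of stopping games with few decision times. The exponent obtained is very large, so the result concerns tractability rather than practice.

## 1 Introduction

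### 1.1 Motivation and Literature

We study the control of a real-valued process

$$dY_t=u_t\,dt+dW_t+d\xi^+_t-d\xi^-_t,\qquad Y_{0-}=y_0. \tag{1.1}$$

Here $W$ is a Brownian motion, $u$ is a bounded drift, and $\xi^\pm$ are nondecreasing singular controls. The costs depend on a Markov process $Z$, the *factor*, which the controller observes but cannot influence. The aim is to minimize

$$J=\mathbb E\int_{[0,\infty)}e^{-\alpha t}\Big[\big(c_0(Z_t,Y_t)+k(Z_t,u_t)\big)dt+c_1^+(Z_t)\,d\xi^+_t+c_1^-(Z_t)\,d\xi^-_t\Big]. \tag{1.2}$$

One may think of $Y$ as an inventory, a cash balance or a storage level, and of $Z$ as a vector of prices and forecasts. Without a factor, these are follower problems in the tradition of Beneš, Shepp and Witsenhausen [5].

Kurtz and Stockbridge [14] express problems with both kinds of control as linear programs for occupation measures. Vieten and Stockbridge [18] prove that a finite element discretization of such a program converges when the state is one-dimensional. Other mesh-based methods are the Markov chain approximation of Kushner and Martins [15] and the free boundary iteration of Kumar and Muthuraman [13]. For a factor in $\mathbb R^d$, a mesh has a size exponential in $d$. Ata, Harrison and Si [2] reach higher dimensions with neural networks, but without a complexity bound.

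Simulation methods with guarantees do not close this gap. The multilevel Picard method of E, Hutzenthaler, Jentzen and Kruse [8] handles bounded drift control [11] and discounted problems in discrete time [3]. Its bounds grow exponentially with the Lipschitz constant of the nonlinearity, and that constant diverges when a singular control is approximated by a bounded one.

If there is no drift control and the singular control acts in one direction only, the problem reduces to optimal stopping. For $T$ stopping dates, Chen and Goldberg [6] obtain the cost $\exp(O(\epsilon^{-2}))\,T^{O(1/\epsilon)}$. A recursive simulation estimator for stopping also appears in [1]. The estimator of Zhou, Wang, Blanchet and Glynn [19] has cost $O(\epsilon^{-2})$, with a constant exponential in $T^2$. Since $T$ must grow as $\epsilon\to0$, neither cost bound is polynomial for a continuous-time problem.

This paper shows that the full problem (1.1)–(1.2), with drift control and singular control in both directions, can be solved at a cost polynomial in $d$ and $1/\epsilon$ (Theorem 3.4). We know of no published result of this kind for singular control with a general factor.

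The method constructs approximations of the marginal value with errors $1,\frac12,\frac14,\dots$. Each approximation is a simulation procedure that calls the earlier ones. For the total cost to be polynomial, a procedure may call its immediate predecessor only a bounded number of times, although it must consider acting at every time step. Three devices make this possible.

- Decision times are thinned, so that only those near a last opportunity to act remain.
- The thinning is repeated with approximations whose distances from the current level are successively halved.
- The obstacles are moved slightly apart, which keeps the number of decision times from growing with the level.

Several ingredients are known. The link between two-sided control and stopping games is due to Taksar [17] and Karatzas and Wang [12]. Subtracting a martingale from the rewards underlies the work of Rogers [16], Haugh and Kogan [10] and Chen and Goldberg [6]. Multilevel sampling is developed in [9, 4, 8], and we sample spatial derivatives as in [11]. Our thinning probabilities are a randomized form of Chung's last exit description of the equilibrium measure [7].

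Section 2 describes the approximation. Section 3 states and proves the convergence and complexity results. Examples and an outlook follow, and Appendix A contains the proofs concerning the time discretization.

### 1.2 Notation and Formalism

We write $\|\cdot\|$ for the supremum norm. A prime on a function of $y$ denotes its right derivative in $y$.

**Assumption 1.1.** There are constants $A,D\ge1$ with the following properties.

1. $Z$ is a càdlàg strong Markov process on a Polish metric space. It is independent of $W$, starts at $z_0$, and satisfies $\mathbb E_z\operatorname{dist}(Z_s,z)\le D\sqrt s$ for all $z$ and $s\le1$.
2. The functions $c_0,k,c_1^\pm$ are 1-Lipschitz in $z$.
3. The function $c_0(z,\cdot)$ is convex and $A$-Lipschitz, and $0\le c_0(z,y)\le A(1+|y|)$.
4. The drift takes values in a compact interval $U\subset[-A,A]$ containing $0$. The function $k(z,\cdot)$ is continuous and convex, and $0\le k\le A$.
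5. We have $c_1^\pm,\alpha\in[1/A,A]$ and $|y_0|\le A$.

The factor enters the complexity only through $D$. For Brownian motion in $\mathbb R^d$ we may take $D=\sqrt d$. A general Lipschitz constant in $z$ can be absorbed into the metric, and a constant volatility of $Y$ into the unit of length.

Admissible controls are progressively measurable for a filtration with respect to which $(W,Z)$ is strong Markov, so independent randomization is allowed. The processes $\xi^\pm$ are right-continuous, with $\xi^\pm_{0-}=0$. Let $J^*$ be the infimum of (1.2), and put

$$\mathsf H(z,p)=\min_{u\in U}\{up+k(z,u)\}.$$

Each of the following counts as one operation:

- an elementary operation on real numbers, or a uniform or Gaussian random number;
- an evaluation of $c_0,c_0',k,c_1^\pm$, or of $\mathsf H$ together with a minimizer;
- a draw of $Z_s$ started from a previously generated state.

The letter $K$ denotes constants that depend only on $A$, or on $\bar A$ in the setting of Assumption 2.2. Its value may change from line to line.

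Let $X$ be a Markov chain with kernel $P$ and cemetery $\dagger$. Functions vanish at $\dagger$, and stopping times are capped at the lifetime. We write

$$f[\rho]=\sum_{t=1}^{\rho}f(X_t).$$

We say that $F$ *has drift* $f$ if $F=P(F+f)$. In that case $F(X_t)+f[t]$ is a martingale.

## 2 Approximation

### 2.1 Discretization

Fix a step $h>0$ and a horizon $t_*=n_*h$, and put $t_n=nh$. At time $t_n$ the controller first moves $Y$ and then selects a constant drift. The dynamic programming equations are $V_{n_*}=0$ and

$$\begin{aligned}
\Psi_n(z,y)&=e^{-\alpha h}\,\mathbb E_zV_{n+1}(Z_h,y+W_h),\\
\Phi_n(z,y)&=hc_0(z,y)+\min_{u\in U}\{hk(z,u)+\Psi_n(z,y+hu)\},\\
V_n(z,y)&=\min_{\bar y}\{c_1^+(z)(\bar y-y)^++c_1^-(z)(y-\bar y)^++\Phi_n(z,\bar y)\}.
\end{aligned} \tag{2.1}$$

All these functions are nonnegative and convex in $y$. The next result, proved in Appendix A, shows that it suffices to estimate $\Phi_n'$ at single points.

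**Proposition 2.1.** Let $h\le1/K$ and $\epsilon_1\le1/(4A)$. Suppose that $\Phi'_n(z,y)$ can be estimated at every point with root mean square error $\epsilon_1/2$ and expected cost $M\ge1$. Then there is a policy for (2.1), with discrete cost $J_h$, which defines an admissible control with cost $J$ such that

$$|J_h-J^*|+|J-J^*|\le K\big(\epsilon_1+D\sqrt h+(1+t_*)e^{-\alpha t_*}\big).$$

One run of the policy takes at most $K(1+t_*)n_*M/h$ operations in expectation. The discrete cost incurred in a run has second moment at most $K/h^2$.

Consider the states $x=(n,z,y)$ with $n<n_*$. Let $P^\circ$ be the uncontrolled kernel, which moves to $(n+1,Z_h,y+W_h)$ and is killed at rate $\alpha$ and at time $t_*$. Put

$$C^\circ=\Phi',\qquad \Pi^\circ s=\operatorname{median}(-c_1^+,s,c_1^-),\qquad \mathcal H=(\Phi-hc_0-\Psi)/h .$$

The last line of (2.1) gives $V'=\Pi^\circ C^\circ$, and therefore

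$$C^\circ=P^\circ\Pi^\circ C^\circ+hc_0'+h\mathcal H'. \tag{2.2}$$

This is the equation of a stopping game. Its running payoff contains the derivative of $\mathcal H\approx\mathsf H(z,C^\circ)$, and so depends on the unknown.

### 2.2 Assumptions

We isolate the properties of (2.2) that the algorithm uses. Let $X$ be a chain with bounded lifetime, whose expected lifetime is at most $T$ from every state. Let $g^-\le g^+$, $C$ and $w$ be bounded functions, and set

$$\Pi s=\operatorname{median}(g^-,s,g^+),\qquad G=C-w,\qquad a=\Pi C-C .$$

The function $w$ represents the expected accumulated running payoff.

**Assumption 2.2.** There are $\bar A\ge1$ and $\omega\in[1/T,1)$ such that the following hold.

- **(B1)** We have $\|C\|,\|w\|\le\frac14$. The function $G$ has drift $a$, and $\|a\|\le\omega$. From every state, the nonzero terms of $a(X_1),a(X_2),\dots$ change sign at most $\bar A$ times in expectation.
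- **(B2)** We have $\|w-w^0-\mathcal KH(\cdot,C)\|\le\omega$. Here $w^0$ is a function, $H(x,\cdot)$ is 1-Lipschitz with $|H(x,0)|\le1$, and $\mathcal K$ is linear with $\|\mathcal KF\|\le10^{-3}\|F\|$.
- **(B3)** For every bounded $F$ and $1\le R\le1/\omega$, there is a function $v$ with $\|\mathcal KF-v\|\le\|F\|/R$ whose drift is bounded by $\bar AR\|F\|/T$.
- **(B4)** A step of $X$ and an evaluation of $g^\pm$ or $H$ each cost at most $\bar A$. At expected cost $\bar AT$ one can draw an unbiased estimate of $w^0(x)$ with variance at most $\bar A$. At the same cost one can draw a pair $(\tilde X,\Lambda)$ with $\mathcal KF(x)=\mathbb E[\Lambda F(\tilde X)]$ for all bounded $F$, and with $\mathbb E\Lambda^2\le\bar A$.

**Proposition 2.3.** There are constants $\lambda,s_0>0$ and $\bar A$, depending only on $A$, with the following property. Put $s(x)=s_0e^{-\lambda(t_*-t_n)}$. If $D\sqrt h\le1/K$, then $P=e^{-\lambda h}P^\circ$ and $C=sC^\circ$ satisfy Assumption 2.2 with $T=1/h$ and $\omega=KD\sqrt h$.

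The proof is in Appendix A. We work under Assumption 2.2 from now on.

### 2.3 Coins and levels

An *estimator* is a randomized procedure that returns a number at a given state. Its cost is the supremum, over states, of the expected number of operations. A *coin* is a randomized procedure that either ticks or does not. We denote a coin by its tick probability $q(x)$.

Every call uses fresh randomness, which is added to the filtration at the time of the call. Since $\{t\le\rho\}$ is known at time $t-1$, the expected number of ticks up to a stopping time $\rho$ is $\mathbb E\,q[\rho]$. The same identity holds for the cost of the calls.

Given a coin $q$, let $\sigma\ge1$ be its first tick along $X$, and put $Qf(x)=\mathbb E_xf(X_\sigma)$. Let $\Pi^ws=\Pi(s+w)-w$. Because the lifetime is bounded, the equation

$$G^q=Q\,\Pi^wG^q$$

has a unique solution. It is the value of the game in which both players may stop only at ticks. It has drift $qa^q$, where $a^q=\Pi^wG^q-G^q$. The *loss* of the coin is

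$$\ell(q)=\|G^q-G\|.$$

The coin $q\equiv1$ has loss $0$, and in general $\|a^q\|\le\omega+\ell(q)$.

We measure ticks and work against the accumulated drift of $G$. For $\eta>0$ define

$$|f|_\eta=\sup_{x,\rho}\frac{\mathbb E_x|f|[\rho]}{1+\mathbb E_x|a|[\rho]/\eta}. \tag{2.3}$$

The supremum is over all states and all stopping times of filtrations for which $X$ is Markov. This seminorm does not increase when $\eta$ decreases, and $|1|_\eta\le T$. A coin has *cost $\Gamma$ at scale $\eta$* if the expected cost of one flip, as a function of the state, has seminorm at most $\Gamma$.

**Definition 2.4.** Let $\eta_i=2^{-i}\ge200\,\omega$. *Level $i$*, with cost $M_i\ge T$, consists of functions $H_i,G_i,b_i$, the function $w_i=w^0+\mathcal KH_i$, and a coin $p_i$, such that:

- **(L1)** $\|H_i-H(\cdot,C)\|\le4\eta_i$ and $\|G_i-G\|\le\eta_i/2$.
- **(L2)** $G_i$ has drift $p_ib_i$, with $\|b_i\|\le2\eta_i$ and $|p_i|_{\eta_i}\le8$.
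- **(L3)** Each of $H_i,w_i,G_i,b_i$ has an unbiased estimator with variance at most $\eta_i^2$ and cost at most $M_i$. The coin $p_i$ has cost $M_i$ at scale $\eta_i$.

Estimators are marked with hats. By (B2) and (L1), the functions $w_i$ and $C_i=w_i+G_i$ satisfy

$$\|w_i-w\|\le\eta_i/100,\qquad\|C_i-C\|\le\eta_i. \tag{2.4}$$

Level $0$ is given by $H_0=H(\cdot,0)$ and $G_0=b_0=p_0=0$, with $M_0=KT$.

## 3 Convergence

### 3.1 Statement of the main results

The first proposition uses an existing level to thin a coin. Its essential feature is that the bound on the new ticks does not involve the old bound $N$.

**Proposition 3.1.** Let level $i$ be given, and put $\eta=\eta_i$. Let $R\ge5$ be an integer with $\delta:=\eta/R\ge16\,\omega$. Let $q$ be a coin with $\ell(q)\le\eta$, with $|q|_\eta\le N$ for some $N\ge1$, and with cost $\Gamma$ at scale $\eta$. Then there is a coin $\tilde q$ with

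$$\ell(\tilde q)\le\ell(q)+K\delta,\qquad|\tilde q|_\eta\le KR^4,$$

whose cost at scale $\eta$ is at most $KN^3R^5(\Gamma+M_i)$.

The second proposition turns a sufficiently thin coin into a new level.

**Proposition 3.2.** Let level $j$ be given, and suppose $\eta_{j+1}\ge200\,\omega$. Let $q$ be a coin with $\ell(q)\le\eta_{j+1}/100$, with $|q|_{\eta_j}\le N_*$ for some $N_*\ge1$, and with cost $\Gamma$ at scale $\eta_j$. Then level $j+1$ can be constructed with

$$M_{j+1}\le K_*(M_j+\Gamma),$$

where $K_*$ depends only on $\bar A$ and $N_*$.

Together they give a polynomial estimator for $C$.

**Theorem 3.3.** There are $K$ and $\kappa$, depending only on $\bar A$, such that the following holds. If $\epsilon\in(0,1)$ and $\omega\le\epsilon^2/K$, then $C(x)$ can be estimated at every state with root mean square error $\epsilon$ and expected cost $KT^4\epsilon^{-\kappa}$.

*Proof.* Let $I$ be the least integer with $2\eta_I\le\epsilon$. By (2.4) and (L3), the estimator $\hat w_I+\hat G_I$ has the required accuracy. We construct the levels $n=1,\dots,I$ in turn.

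Put $d_0=n$ and $d_{m+1}=\lceil d_m/2\rceil$, and stop at the first index $s$ with $d_s=1$. Start from the coin $q\equiv1$. For $m=0,\dots,s$, apply Proposition 3.1 with level $n-d_m$ and with

$$R_m=R_*4^{d_m},\qquad\text{so that}\qquad\delta_m=\eta_n2^{-d_m}/R_* .$$

The $d_m$ are distinct, so the total loss is at most $K\eta_n/R_*$. Fix the integer $R_*$ so that this is at most $\eta_n/100$. Since $\delta_m\ge\eta_I^2/R_*$, the hypothesis on $\omega$ gives $\delta_m\ge16\,\omega$. The scale decreases with $m$, so the bounds obtained at one stage remain valid at the next.

The last coin satisfies $|q|_{\eta_{n-1}}\le K(4R_*)^4=:N_*$. This constant does not depend on $n$, and Proposition 3.2 yields level $n$.

Let $\Gamma_m$ be the cost of the coin after stage $m$. At stage $0$ we have $N=T$. At later stages we have $N=KR_{m-1}^4\le KR_m^8$. Hence, for a constant $L$ depending only on $\bar A$,

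$$\Gamma_0\le L^{d_0}T^4,\qquad\Gamma_m\le L^{d_m}(\Gamma_{m-1}+M_{n-d_m}).$$

Because $d_{m+1}\le\frac23d_m$, we have $d_m+\dots+d_s\le3d_m$. Unwinding the recursion and applying Proposition 3.2 gives, for another such constant $L_1$,

$$M_n\le L_1^nT^4+\sum_{d=1}^nL_1^d\,M_{n-d}.$$

Induction now shows that $M_n\le K(3L_1)^nT^4$. Since $2^I\le4/\epsilon$, the theorem follows. ∎

Our main result is the following.

**Theorem 3.4.** Under Assumption 1.1 there are $K$ and $\kappa$, depending only on $A$, such that for every $\epsilon\in(0,1)$:

1. a randomized algorithm returns $\hat J$ with $\mathbb E(\hat J-J^*)^2\le\epsilon^2$;
2. a randomized algorithm, observing $(Y,Z)$ at finitely many times, runs an admissible control with $J\le J^*+\epsilon$.

Each algorithm uses at most $K(D/\epsilon)^\kappa$ operations in expectation.

*Proof.* Take $\epsilon_1=\epsilon/K$, and take $t_*\le K\log(2/\epsilon)$ such that $(1+t_*)e^{-\alpha t_*}\le\epsilon/K$. The weight of Proposition 2.3 then satisfies $\min s\ge(\epsilon/2)^K$.

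Put $\epsilon_2=\epsilon_1\min s/2$. Choose $h$ of order $(\epsilon_2/K)^4/D^2$ such that $t_*/h$ is an integer. Proposition 2.3 and Theorem 3.3 then apply with accuracy $\epsilon_2$. Dividing by $s$, we obtain an estimator of $\Phi'$ with error $\epsilon_1/2$ and cost polynomial in $D/\epsilon$.

Proposition 2.1 gives the control, together with $|J_h-J^*|\le\epsilon/2$. For $\hat J$, average the discrete cost over $K/(h\epsilon)^2$ independent simulated runs. ∎

### 3.2 Proofs of the main results

We first show that no approximation of $G$ can have much less accumulated drift than $G$ itself.

**Lemma 3.5.** Suppose $F$ has drift $f$ and $\|F-G\|\le\eta$, where $\eta\ge\omega$. Then, for every state and stopping time,

$$\mathbb E|a|[\rho]\le\mathbb E|f|[\rho]+K\eta .$$

*Proof.* Let $\chi_t$ be the sign of the last nonzero term among $a(X_1),\dots,a(X_{t-1})$, with $\chi_t=1$ if there is none. Let $\nu$ be the number of changes of $\chi$, so that $\mathbb E\nu\le\bar A+1$. We have $\chi_ta(X_t)=|a(X_t)|$ unless $\chi_{t+1}\ne\chi_t$. Thus

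$$|a|[\rho]\le\sum_{t\le\rho}\chi_ta(X_t)+2\omega\nu .$$

The function $\Delta=G-F$ has drift $a-f$, and $\chi$ is predictable. Therefore

$$\mathbb E\sum_{t\le\rho}\chi_t(a-f)(X_t)=-\mathbb E\sum_{t\le\rho}\chi_t\big(\Delta(X_t)-\Delta(X_{t-1})\big)\le2\eta\,\mathbb E(\nu+1).$$

The last step telescopes the sum on each interval where $\chi$ is constant. ∎

The next lemma uses a level as a control variate.

**Lemma 3.6.** Let level $j$ be given. Let $q$ be a coin with cost $\Gamma$ at scale $\eta_j$ and with $\sup_x\mathbb E_x|a|[\sigma]\le K\eta_j$. Let $\hat f$ be an estimator with mean $f$ and cost $M$, such that $\mathbb E(\hat f-G)^2\le K\eta_j^2$ at every state. Then $Qf$ has an unbiased estimator with variance at most $K\eta_j^2$ and cost at most $K(M_j+\Gamma+M)$.

*Proof.* By (L2),

$$Qf(x)=G_j(x)+\mathbb E_x\big[f(X_\sigma)-G_j(X_\sigma)-(p_jb_j)[\sigma]\big].$$

Simulate a path up to $\sigma$, flipping $p_j$ independently along it. Return $\hat G_j(x)+\hat f(X_\sigma)-\hat G_j(X_\sigma)$, minus the sum of independent copies of $\hat b_j$ taken at the $p_j$-ticks. This estimator is unbiased.

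By (L2), the number $\nu$ of these ticks has mean at most $K$ from every starting state. The Markov property at each tick then gives $\mathbb E\nu(\nu-1)\le2K^2$. Since $\mathbb E\hat b_j^2\le5\eta_j^2$, the variance bound follows. The cost bound follows from (2.3). ∎

**Proof of Proposition 3.1.**

*Step 1: a reference function.* Apply (B3) to $H_i-H(\cdot,C)$, with $16R$ in place of $R$. This is allowed because $16R\le1/\omega$. Let $v$ be the resulting function, and put $F=G_i+v$. By (B2) and (2.4),

$$\|F-(C_i-w)\|\le\delta/2,\qquad\|F-G\|\le2\eta .$$

The drift $f$ of $F$ satisfies $|f|\le2\eta p_i+K\eta R/T$. Consequently $|f|_\eta\le K\eta R$. Since $R\le T$, we also have $\|f\|\le K\eta$. Put

$$l^\pm=g^\pm-w-F .$$

The function $F$ is used only in the analysis.

*Step 2: the new coin.* A *kill test* flips $p_i$ independently $R$ times, and also flips a coin of probability $\min(1,R^2/T)$. It produces a kill if any of these ticks. Reaching $\dagger$ also counts as a kill.

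Let $\vartheta\ge1$ be the first kill along a path. We use the inequality

$$Rp(1-p)^R\le1-(1-p)^R,\qquad p\in[0,1]. \tag{3.1}$$

It gives $\mathbb E\,p_i[\vartheta-1]\le1/R$. We also have $\mathbb E(\vartheta-1)\le T/R^2$. Hence $\mathbb E|f|[\vartheta-1]\le K\delta$ and $\mathbb E|f|[\vartheta]\le K\eta$. Lemma 3.5 gives $\mathbb E|a|[\vartheta]\le K\eta$. Thus, for every function $\phi$,

$$\mathbb E|\phi|[\vartheta]\le K|\phi|_\eta. \tag{3.2}$$

A *probe* flips $q$. If $q$ ticks, the probe averages $KNR^3$ copies of $\hat w_i+\hat G_i$, obtaining $C_i+\zeta$ with $\mathbb E\zeta^2\le\delta^2/(4NR)$. It then sets $\hat l^\pm=g^\pm-C_i-\zeta$. These values satisfy

$$|\hat l^\pm-l^\pm|\le\delta/2+|\zeta| .$$

Call the probe *accurate* if $|\zeta|\le\delta/2$. Given a tick, accuracy fails with probability at most $1/(NR)$.

Let $r$ range over the multiples of $\delta$ in $[-5\eta,5\eta]$. At a $q$-tick, the probe assigns the *$r$-label*

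$$+\ \text{ if }\ \hat l^-\ge r,\qquad\qquad-\ \text{ if }\ \hat l^+\le r-3\delta .$$

These two cases are mutually exclusive, and it may happen that neither occurs.

An *$r$-trial* from a labelled state simulates a fresh path. At each time $t\ge1$ it performs an independent kill test and probe, and it stops at the first kill or $r$-label. It *succeeds* if it stops without a kill and with the label it started from. Otherwise it *fails*.

The coin $\tilde q$ performs a probe. For each $r$ that receives a label, it runs $R$ independent $r$-trials. It ticks if any trial fails. In particular, each $\tilde q$-tick is a $q$-tick.

One step with a kill test and a probe has cost at most $K(\Gamma+N^2R^3M_i)$ at scale $\eta$. By (3.2), the expected cost of a trial obeys the same bound. Each $q$-tick starts at most $KR^2$ trials, and $|q|_\eta\le N$. This proves the asserted cost.

*Step 3: the number of ticks.* Let $o_r(x)$ be the probability that $x$ receives an $r$-label and that one trial from it fails. Then $\tilde q\le R\sum_ro_r$.

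Perform probes and kill tests along the actual path. Its continuation after a labelled time has the law of a trial. Hence $\mathbb E\,o_r[\rho]$ is the expected number of labelled times $t\le\rho$ whose next event is a kill or the opposite label. That number is at most

$$1+\#\{\text{kills up to }\rho\}+\#\{\text{changes of label up to }\rho\}.$$

Write $m=1+\mathbb E|a|[\rho]/\eta$. The expected number of kills is at most $KR^2m$. The expected number of inaccurate probes is at most $m$, and deleting one of them removes at most two changes of label.

By (B1), $g^--w-\omega\le G\le g^+-w+\omega$. Therefore:

- at an accurate label $+$, we have $G-F\ge r-\delta-\omega$;
- at an accurate label $-$, we have $G-F\le r-2\delta+\omega$.

Each change between accurate labels thus forces $(G-F)(X_t)$ to cross an interval of length at least $\delta/2$. This function is bounded by $2\eta$ and has drift $a-f$. Doob's upcrossing argument bounds the expected number of crossings by

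$$K\big(\eta+\mathbb E(|a|+|f|)[\rho]\big)/\delta\le KR^2m .$$

Hence $|o_r|_\eta\le KR^2$. Summing over the $10R+1$ values of $r$ gives $|\tilde q|_\eta\le KR^4$.

*Step 4: the loss.* Write $\tilde\ell=\ell(\tilde q)$. Along a path on which $\tilde q$ is flipped, define

$$\mathcal V_t=\begin{cases}\Pi^wG^q(X_t)&\text{at a }q\text{-tick},\\G^q(X_t)&\text{otherwise.}\end{cases}$$

Define $\tilde{\mathcal V}_t$ in the same way from $\tilde q$. Let $\tau$ be the first $q$-tick with $a^q>0$, and let $\chi$ be the first $\tilde q$-tick with $a^{\tilde q}<0$. Optional stopping gives

$$G^q(x)\le\mathbb E_x\mathcal V_{\tau\wedge\chi},\qquad G^{\tilde q}(x)\ge\mathbb E_x\tilde{\mathcal V}_{\tau\wedge\chi}.$$

On $\{\chi<\tau\}$ we have $\tilde{\mathcal V}_\chi=g^+-w\ge\mathcal V_\chi$. On $\{\tau\le\chi\}$ we have $\mathcal V_\tau=g^--w$, unless the chain has died, in which case both values vanish.

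The time $\tau$ does not depend on the estimate or the trials made at $\tau$. We may therefore restart time there. We shall prove that, given a $q$-tick at time $0$ in a state $x$ with $a^q(x)>0$,

$$\mathbb E\tilde{\mathcal V}_0\ge(g^--w)(x)-K\delta-2\tilde\ell/R. \tag{3.3}$$

At such a state $G^q<g^--w\le G+\omega$, so $|l^-(x)|\le4\eta$. Choose a grid point $r\in[l^-(x)-2\delta,\,l^-(x)-\delta]$. Add independent kill tests to the path, and classify the times as follows.

- Time $0$ is *bad* if its $r$-label is not $+$.
- A later time is *bad* if it is a kill or has label $-$.
- A time that is not bad is *good* if it has label $+$ and one of its $r$-trials fails.

Let $\rho_0\le\vartheta$ be the first good or bad time. Time $0$ is bad with probability at most $1/R$.

Consider a time with label $+$ that is not bad, and let $p$ be the failure probability of a trial from the current state. This time is good with conditional probability $1-(1-p)^R$. With conditional probability $p(1-p)^R$, it is not good and the next event is bad. Summing (3.1) over such times up to $\rho_0$, we obtain

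$$\mathbb P(\rho_0\text{ is bad})\le2/R .$$

Let $\rho=\rho_0\wedge\chi$, where $\chi$ is now counted from time $0$. Then $\mathbb E\tilde{\mathcal V}_0\ge\mathbb E\tilde{\mathcal V}_\rho$. There are three cases.

- If $\rho$ is good, it is a $\tilde q$-tick with label $+$. Then $\tilde{\mathcal V}_\rho\ge F+l^-\ge F+r-\delta/2-|\zeta_\rho|$.
- If $\rho=\chi<\rho_0$, it is a $\tilde q$-tick without label $-$. Then $\tilde{\mathcal V}_\rho=F+l^+\ge F+r-4\delta-|\zeta_\rho|$.
- If $\rho$ is bad, then $\tilde{\mathcal V}_\rho\ge G-\omega-\tilde\ell\ge F-3\eta-\tilde\ell$.

By (3.2), the sum of $\zeta_t^2$ over all $q$-ticks up to $\vartheta$ has mean at most $K\delta^2$. Hence $|\zeta_\rho|$ contributes at most $K\delta$ in the first two cases. Moreover, $\rho=\vartheta$ implies that $\rho$ is bad, so

$$\mathbb EF(X_\rho)=F(x)-\mathbb Ef[\rho]\ge F(x)-K\delta-K\eta\cdot2/R .$$

Since $|r|\le5\eta$ and $F(x)+r\ge(g^--w)(x)-2\delta$, these estimates prove (3.3).

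It follows that $G^{\tilde q}\ge G^q-K\delta-2\tilde\ell/R$. For the opposite inequality, exchange the two obstacles and the two labels, and choose $r$ with $r-3\delta\in[l^+(x)+\delta,\,l^+(x)+2\delta]$. Thus

$$\tilde\ell\le\ell(q)+K\delta+2\tilde\ell/R .$$

This first gives $\tilde\ell\le K\eta$, and then $\tilde\ell\le\ell(q)+K\delta$. ∎

**Proof of Proposition 3.2.** Put $\eta=\eta_{j+1}$, so that $|q|_\eta\le N_*$.

*Step 1: updating the running payoff.* Define

$$H_{j+1}(x)=\mathbb E\,H\big(x,\hat w_j(x)+\hat G_j(x)\big).$$

Then $\|H_{j+1}-H(\cdot,C)\|\le2\eta_j=4\eta$. An average of eight samples is a suitable estimator $\hat H_{j+1}$.

The random variable $\hat w_j(x)+\Lambda\,(\hat H_{j+1}-\hat H_j)(\tilde X)$ has mean $w_{j+1}(x)$ and variance at most $K\eta^2$. Averaging $K$ copies gives $\hat w_{j+1}$, at cost $KM_j$. Moreover, $\|w_{j+1}-w\|\le\eta/100$.

*Step 2: an auxiliary game.* Move the obstacles apart by setting

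$$\Pi^*s=\operatorname{median}\big(g^--w_{j+1}-\eta/4,\ s,\ g^+-w_{j+1}+\eta/4\big).$$

They differ from the obstacles of $\Pi^w$ by at most $0.26\eta$. Fix $\theta\le1/(100N_*)$, to be chosen below, and let $B$ solve

$$B=Q\big[(1-\theta)\Pi^*B+\theta G_j\big].$$

Then $B$ has drift $q\psi$, where

$$a^*=\Pi^*B-B,\qquad\psi=(1-\theta)a^*+\theta(G_j-B).$$

The median is 1-Lipschitz for the maximum norm of its three arguments. Hence

$$\|B-G^q\|\le(1-\theta)\max\big(\|B-G^q\|,\,0.26\eta\big)+1.02\,\theta\eta .$$

It follows that $\|B-G^q\|\le1.02\eta$, and therefore $\|a^*\|\le2\eta$ and $\|G_j-B\|\le3\eta$.

To improve this bound, let $\rho$ be the first tick with $a^q>0$ or $a^*<0$. At earlier ticks $a^*\ge0\ge a^q$, while at $\rho$ we have $\Pi^*B-\Pi^wG^q\ge-0.26\eta$. Let $\Sigma$ be the expected sum of $|a^q|$ over the ticks strictly before $\rho$. Optional stopping gives

$$(B-G^q)(x)\ge-0.26\eta+\Sigma-5\theta\eta\,\mathbb E\,q[\rho].$$

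Lemma 3.5, applied to $G^q$, gives $\mathbb E|a|[\rho]\le\Sigma+K\eta$. Therefore $\mathbb E\,q[\rho]\le N_*(K+\Sigma/\eta)$.

Choose $\theta$ as a sufficiently small multiple of $1/N_*$. Then $B-G^q\ge-0.27\eta$, and the upper bound is symmetric. We conclude that

$$\|B-G\|\le\eta/3,\qquad\|\psi\|\le\eta/2. \tag{3.4}$$

*Step 3: the drift of $B$ is small.* We claim that

$$|q\psi|_\eta\le7\eta. \tag{3.5}$$

The constant here does not depend on $N_*$.

Put $\Delta=B-G$, and let $\iota_t$ indicate a $q$-tick. Define

$$\Delta_t^+=\Delta(X_t)+\iota_t\psi(X_t)-a(X_t).$$

Then $|\Delta_t^+|\le\eta$, and the conditional mean of $\Delta_t^+$ at time $t-1$ is $\Delta(X_{t-1})$. We also have $(\Delta_t^+)^2-\Delta(X_t)^2\le2\Delta_t^+(\iota_t\psi-a)$. Jensen's inequality and summation give, for every stopping time,

$$0\le\eta^2/9+2\,\mathbb E\sum_{t\le\rho}\Delta_t^+\,(\iota_t\psi-a)(X_t). \tag{3.6}$$

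At a tick,

$$\Delta^+=(1-\theta)(\Pi^*B-\Pi^wG)+\theta(G_j-\Pi^wG).$$

If $a^*>0$, then $\Pi^*B$ equals the lowered obstacle, so $\Pi^*B-\Pi^wG\le-0.24\eta$ and $\Delta^+\le-\eta/5$. Similarly, $a^*<0$ implies $\Delta^+\ge\eta/5$. By (3.4), $\|G_j-B\|\le2\eta$. Thus, at every tick,

$$\Delta^+\psi\le-(1-\theta)\eta|a^*|/5+2\theta\eta^2 .$$

Insert this into (3.6) and use $\theta N_*\le1/100$. This gives $(1-\theta)|qa^*|_\eta\le6\eta$, and (3.5) follows.

*Step 4: estimating $B$.* Put $e=\theta\eta/50$. Lemma 3.5, applied to $G^q$, gives $\mathbb E|a|[\sigma]\le K\eta$. Hence Lemma 3.6 applies to $q$.

We define estimators $\hat B_m$, and write $e_m$ for their largest root mean square error about $B$. Start with $\hat B_0=\hat G_j$, so that $e_0\le4\eta$. Given $\hat B_m$, form

$$\hat f=(1-\theta)\hat\Pi^*\hat B_m+\theta\hat G_j .$$

Here $\hat\Pi^*$ uses, in place of $w_{j+1}$, an average of copies of $\hat w_{j+1}$ with standard deviation at most $\theta e/4$. The mean $f$ of $\hat f$ is within $(1-\theta)e_m+\theta e/4$ of $B+\psi$.

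Let $\hat B_{m+1}$ be an average of the estimators of $Qf$ from Lemma 3.6, with standard deviation at most $\theta e/4$. Then

$$e_{m+1}\le(1-\theta)e_m+\theta e/2 .$$

All errors stay below $4\eta$, so the hypotheses of Lemma 3.6 persist. After a number of iterations depending only on $\theta$, we obtain an estimator $\hat B$ with error at most $e$ and cost at most $K_*(M_j+\Gamma)$.

Substitute $\hat B$ into the formula for $\psi$, together with estimates of $w_{j+1}$ and $G_j$ with error at most $e$. This gives an estimator $\hat\psi$ with $\mathbb E|\hat\psi-\psi|\le2e$.

*Step 5: the new level.* Let

$$\varphi(s)=\min(1,\theta+|s|/\eta),\qquad\beta(s)=\frac{s}{\theta+|s|/\eta}.$$

Then $|\beta|\le\eta$, the function $\beta$ is $1/\theta$-Lipschitz, and $\varphi(s)\beta(s)=s$ for $|s|\le\eta/2$.

The coin $p=p_{j+1}$ flips $q$ and accepts a tick with probability $\varphi(\hat\psi)$. Thus

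$$\theta q\le p\le q\,(2\theta+|\psi|/\eta).$$

By (3.5), $|p|_\eta\le8$. The cost of $p$ at scale $\eta_j$, and hence also at scale $\eta$, is at most $K_*(M_j+\Gamma)$.

Let $\gamma$ be the mean of the estimator $\hat\gamma=\hat B+\beta(\hat\psi)$. Define $G_{j+1}(x)$ as the expected value of $\gamma$ at the first $p$-tick, and put $b_{j+1}=\gamma-G_{j+1}$. Then $G_{j+1}$ has drift $pb_{j+1}$. Furthermore,

$$G_{j+1}-B=P\big[(1-p)(G_{j+1}-B)+p(\gamma-B)-q\psi\big].$$

We have $|\gamma-B-\beta(\psi)|\le e+2e/\theta$ and $|p-q\varphi(\psi)|\le2eq/\eta$. Together with $q\le p/\theta$, these bounds give

$$|p(\gamma-B)-q\psi|\le5ep/\theta=p\eta/10 .$$

Backward induction yields $\|G_{j+1}-B\|\le\eta/10$. Hence $\|G_{j+1}-G\|\le\eta/2$ and $\|b_{j+1}\|\le2\eta$. This proves (L1) and (L2).

Finally, Lemma 3.5 applied to $G_{j+1}$ gives $\mathbb E|a|[\sigma]\le K\eta$ at the first $p$-tick $\sigma$. Lemma 3.6, applied to $p$ and $\hat\gamma$, provides an unbiased estimator of $G_{j+1}$. Subtracting it from $\hat\gamma$ gives one for $b_{j+1}$. Averaging $K$ copies of each proves (L3). ∎

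## 4 Examples

### 4.1 A follower with many signals

Let $Z$ be a Brownian motion in $\mathbb R^d$, and let $\phi:\mathbb R^d\to[-1,1]$ be any 1-Lipschitz function. Take

$$c_0(z,y)=|y-\phi(z)|,\qquad U=[-1,1],\qquad c_1^\pm=\alpha=1,\qquad y_0=0,$$

with $k=0$ or $k=u^2$. These are the control set and the two drift costs in the examples of [18].

Assumption 1.1 holds with $A=1$ and $D=\sqrt d$. Theorem 3.4 solves the problem with $(2d/\epsilon)^{O(1)}$ operations and evaluations of $\phi$. The exponent is an absolute constant.

### 4.2 Storage with random prices

Let $Z$ be a Lévy process in $\mathbb R^d$ whose increments can be simulated, with $\mathbb E|Z_s-Z_0|^2\le D^2s$ for $s\le1$. Let the costs of injection and withdrawal be arbitrary 1-Lipschitz functions of $Z$ with values in $[1/A,A]$. Let the other data satisfy Assumption 1.1.

Theorem 3.4 applies with no further smoothness of the prices, no ellipticity of the factor, and no information about the free boundaries.

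## 5 Outlook

The exponent $\kappa$ produced by the proof is far too large for computation, mainly because of the nested iteration in Step 4 of Proposition 3.2. Finding a moderate exponent is the most important next step. It would also be useful to make the exponent independent of $A$.

Convexity in $y$ gives the stopping game, and the positive prices bound the number of passages between its obstacles. The noise in $Y$ makes the transport term a contraction. We have not treated the case in which $Y$ has no noise of its own, nor state constraints, the long-term average criterion, or several controlled coordinates.

## Appendix A. Additional proofs

Each $V_n$ is $A$-Lipschitz in $y$. Gaussian smoothing therefore gives $|\Psi'|\le A$ and $0\le\Psi''\le A/\sqrt h$. The derivative of the minimum over $u$ in (2.1) lies between $\Psi'(y-Ah)$ and $\Psi'(y+Ah)$. Consequently $|\mathcal H|\le K$ and

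$$|h\mathcal H'|+|C^\circ-\Psi'|+|\mathcal H-\mathsf H(z,C^\circ)|\le K\sqrt h. \tag{A.1}$$

**Proof of Proposition 2.1.**

*Step 1: a lower bound for $J^*$.* Applying no control costs at most $K$. It therefore suffices to consider controls with $J\le K$. Since $c_1^\pm\ge1/A$, such controls satisfy

$$\mathbb E\int e^{-\alpha t}\,d(\xi^++\xi^-)\le K .$$

From such a control we construct a discrete one. Postpone the singular increments on $(t_{n-1},t_n]$ to time $t_n$. On $[t_n,t_{n+1})$, use the average of $u$ over $[t_{n-1},t_n)$, and use drift $0$ on the first interval. After the move at $t_n$, the discrete position is within $Ah$ of $Y_{t_n}$. The three parts of the cost change as follows.

- By the strong Markov property and optional projection, postponing the increments raises their cost by at most $KD\sqrt h$.
- By the convexity of $k$, the drift cost rises by at most $KD\sqrt h$.
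- The Lipschitz bounds on $c_0$ and the bound above on $\xi^\pm$ show that the running cost rises by at most $KD\sqrt h$.

The costs after $t_*$ are nonnegative. Thus $V_0(z_0,y_0)\le J^*+KD\sqrt h$.

*Step 2: the policy.* We have $0\le\Phi_n(z,y)\le K(1+|y|)$. By convexity, there is a constant $K_1$ such that $\Phi'_n\ge-1/(2A)$ on $[K_1,\infty)$ and $\Phi'_n\le1/(2A)$ on $(-\infty,-K_1]$.

A *test* at $y$ draws an estimate $\hat C$ of $\Phi_n'(z,y)$. It answers

- "raise" if $y<K_1$ and $\hat C\le-c_1^++\epsilon_1$;
- "lower" if $y>-K_1$ and $\hat C\ge c_1^--\epsilon_1$.

If neither answer is given at the current position $y$, put $\bar y=y$. After "raise", bisect $[y,K_1]$ to find a point $\bar y$ with answer "raise" and a point at most $h^2$ above it without that answer. After "lower", proceed symmetrically. Move to $\bar y$, and select a minimizer of $k(z,u)+u\hat C$, using an estimate at $\bar y$.

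By taking medians, we ensure that all estimates in one step have error at most $\epsilon_1$, except with probability $h^2$. This requires at most $K(1+|y|)/h$ calls of the estimator per step.

A raise never ends above $K_1$, and a lowering never ends below $-K_1$. Hence

$$|Y_t|\le K+At+2\sup_{r\le t}|W_r| .$$

This gives the asserted bounds on the work and on the second moment.

*Step 3: its cost.* Suppose the estimates in a step are accurate. If no move is made, then staying is optimal in the last line of (2.1).

After a raise, we have $\Phi'\le-c_1^++2\epsilon_1\le0$ up to $\bar y$, and $\Phi'>-c_1^+$ from $\bar y+h^2$ onward. The move therefore exceeds the minimum in (2.1) by at most $2\epsilon_1|\bar y-y|+Kh^2$. The same holds for a lowering. By (A.1), the selected drift exceeds its minimum by at most $Kh(\epsilon_1+\sqrt h)$.

A step with an inaccurate estimate loses at most $K(1+|y|)$. The expected discounted length of all moves is at most $AJ_h$. Summing the discounted losses gives

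$$J_h\le V_0+2\epsilon_1AJ_h+K(\epsilon_1+\sqrt h).$$

Since $V_0\le K$ and $2\epsilon_1A\le\frac12$, we obtain $J_h\le V_0+K(\epsilon_1+\sqrt h)$.

Run this policy in continuous time, with no control after $t_*$. The Lipschitz bounds and the bound on $|Y_t|$ give

$$J^*\le J\le J_h+KD\sqrt h+K(1+t_*)e^{-\alpha t_*}.$$

Together with Step 1, this proves the proposition. ∎

**Proof of Proposition 2.3.** Put

$$w^\circ=\sum_{m\ge0}(P^\circ)^m(hc_0'+h\mathcal H').$$

By (2.2), the function $C^\circ-w^\circ$ has drift $a^\circ=\Pi^\circ C^\circ-C^\circ$ for the kernel $P^\circ$. We have $C^\circ\ge-P^\circ c_1^+-K\sqrt h\ge-c_1^+-KD\sqrt h$, and the corresponding upper bound holds as well. Hence $\|a^\circ\|\le KD\sqrt h$.

For $m\ge1$ and bounded $F$, define

$$\mathcal K_mF(x)=h\,\partial_yP^mF(x)=h\,\mathbb E_x\Big[F(X_m)\frac{W_{mh}}{mh}\Big].$$

Then $P\mathcal K_m=\mathcal K_{m+1}$ and $\|\mathcal K_mF\|\le\sqrt{h/m}\,e^{-(\alpha+\lambda)mh}\|F\|$. For an integer $b\ge1$, the tail $v=\sum_{m>b}\mathcal K_mF$ has drift $\mathcal K_bF$, and

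$$\Big\|\sum_{m\ge1}\mathcal K_mF-v\Big\|\le2\sqrt{bh}\,\|F\|,\qquad\|\mathcal K_bF\|\le\frac{h\|F\|}{\sqrt{bh}}. \tag{A.2}$$

The same statements hold for $P^\circ$, with $\lambda=0$. In particular, $\|w^\circ\|\le K$.

Now take $\lambda=4\cdot10^6A^2$ and define

$$\begin{gathered}
g^-=-sc_1^+,\qquad g^+=sc_1^-,\qquad w=sw^\circ,\qquad w^0=\sum_{m\ge1}P^m(shc_0'),\\
H(x,p)=\frac{s}{A}\,\mathsf H(z,p/s),\qquad\mathcal K=A\sum_{m\ge1}\mathcal K_m .
\end{gathered}$$

Choose $s_0$ so small that $\|C\|,\|w\|\le\frac14$ and $|H(x,0)|\le1$. Since $P(sF)=sP^\circ F$, the function $G$ has drift $a=sa^\circ$. The expected lifetime is at most $1/h$.

The norm of $\mathcal K$ is at most $A\sqrt{\pi/\lambda}\le10^{-3}$, so (A.1) gives (B2). Taking $b=\lceil1/(9A^2R^2h)\rceil$ in (A.2) gives (B3), provided that $\omega\ge3A\sqrt h$.

For (B4), estimate $w^0$ by summing along a path. To sample $\mathcal K$, draw $m\le n_*$ with probability proportional to $\sqrt{h/m}\,e^{-\lambda mh}$, and run $P^\circ$ for $m$ steps. Take $\Lambda$ to be $W_{mh}/\sqrt{mh}$ times $A$ times the sum of these weights. That sum is computed once.

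It remains to count the sign changes of $a$. Additional killing can only reduce their number, so we may use $P^\circ$. Apply (A.2) to $\mathcal H$, with $bh$ a sufficiently small constant. This gives a function $\bar v$ with $\|w^\circ-\bar v\|\le1/(2A)$ whose drift is bounded by $Kh$.

The bounded function $\Xi=\Pi^\circ C^\circ-w^\circ+\bar v$ satisfies

$$\Xi\le-\frac1{2A}\ \text{ where }a^\circ>0,\qquad\Xi\ge\frac1{2A}\ \text{ where }a^\circ<0,\qquad P^\circ\Xi-\Xi\le-a^\circ+Kh .$$

Consider the successive stretches that begin with $a^\circ>0$ and end at the next time with $a^\circ<0$, or at death. During a stretch, each increment of $\Xi(X_t)$ has conditional mean at most $Kh$. The expected lifetime is at most $K/h$, so the expected total increase over all stretches is at most $K$.

A completed stretch increases $\Xi$ by at least $1/A$. A stretch ended by death does not decrease it. The expected number of completed stretches is therefore at most $K$. The number of sign changes is at most one more than twice the number of completed stretches, which proves (B1). ∎
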